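# Fuchsian ODEs have a unitary Seiberg frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecotti's dictionary attaches a supersymmetric quiver model to a Fuchsian system and identifies Seiberg duality with middle convolution. The unitary model has a Higgs vacuum only when the exponents obey Horn's inequalities. We prove that duality always removes this obstruction: every irreducible Fuchsian system with real exponents is dual to one whose exponents are realized by Hermitian residues. The same holds for logarithmic connections on arbitrary bundles, with unitary monodromy in place of Hermitian residues. As a consequence, every minimal energy local system on a punctured sphere with generic local monodromy is an iterated middle convolution of a unitary local system, in any rank.

**Contents.** 1. Introduction and Overview. 2. ODEs, dualities and stable dyons. 3. Crossing the walls of marginal stability. 4. Back to the ODEs. 5. Examples. Appendix.

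## 1 Introduction and Overview

Fix points $z_1,\dots,z_s\in\mathbb P^1$. A *Fuchsian system* of order $n$ is an equation
$$\frac{dY}{dz}+\sum_{i=1}^s\frac{A_i}{z-z_i}\,Y=0,\qquad A_1+\dots+A_s=0 .$$
A logarithmic connection on an arbitrary rank $n$ bundle will be recorded by its monodromy $\varrho=(\varrho_1,\dots,\varrho_s)$, with $\varrho_1\cdots\varrho_s=1$. A tuple of either kind is *irreducible* if it has no non-trivial invariant subspace. It has *real exponents* if the eigenvalues of the $A_i$ are real, or those of the $\varrho_i$ have modulus one. The *accessory parameter space* $\mathcal A$ consists of the irreducible tuples in given conjugacy classes, up to conjugation.

**The SUSY model.** Building on work of Crawley-Boevey [CB1], Cecotti [Ce] associates to the classes of the $A_i$ a quiver quantum mechanics with four supercharges. Its Higgs vacua give systems with Hermitian residues, and $\mathcal A$ is the Higgs branch of a non-unitary complexification of the model. Admissible Seiberg dualities act by Katz's middle convolution.

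For semisimple classes, [Ce] presents $\mathcal A$ as the complexification of the physical Higgs branch. However, that branch is empty unless the exponents satisfy Horn's inequalities [Fu]. Likewise, unitary matrices with given spectra and product one exist only when the multiplicative Horn inequalities hold [AW, Be]. Irreducible ODEs can violate these inequalities (§5.1).

**Unitary frames.** The *Seiberg orbit* of an irreducible tuple with real exponents is its orbit under the admissible dualities of §2.1. These are middle convolutions and rank one twists with real exponents.

Call the local classes *generic* if they are semisimple and, for $0<r<n$, one cannot choose $r$ eigenvalues from each class with total product $1$ (for residues: total sum $0$). Rational exponents and repeated eigenvalues are allowed.

**Theorem 1.** *Let $\varrho$ be irreducible with real exponents. Its Seiberg orbit contains a tuple $\varrho'$, of some rank $n'$, for which there are*
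$$U_1,\dots,U_s\in U(n'),\qquad U_1\cdots U_s=1,$$
*with $U_i$ and $\varrho'_i$ having the same characteristic polynomial. If the classes of $\varrho$ are generic, then $(U_i)$ is irreducible and each $U_i$ is conjugate to $\varrho_i'$.*

**Theorem 2.** *Let $(A_i)$ be an irreducible Fuchsian system with real exponents. Its Seiberg orbit contains a system $(A_i')$ whose unitary quiver model has a supersymmetric classical vacuum. In particular there are Hermitian $H_i$ with $\sum H_i=0$ and with the characteristic polynomials of the $A'_i$. If the classes of the $A_i$ are generic, then $(H_i)$ is irreducible and each $H_i$ is conjugate to $A_i'$.*

So for generic real exponents $\mathcal A$ is always the complexification of a unitary moduli space, in a suitable duality frame. The theorems concern local data, and do not say that $\varrho'$ itself is unitary. The next result identifies the points of $\mathcal A$ that become unitary.

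**Corollary 1.** *Fix generic monodromy classes with real exponents and $\mathcal A\neq\varnothing$. One chain of middle convolutions and twists maps the minimal energy locus of $\mathcal A$, in the sense of Wu [Wu], bijectively onto the unitary locus of the dual accessory space.*

**Earlier work.** For rigid equations the theorems follow from Katz's reduction to order one [Ka]. A non-rigid equation cannot be reduced to order one. Our results show that Katz's theorem survives if "order one" is replaced by "unitary local data". The order may have to increase.

Compact families of non-unitary local systems were found by Deroin and Tholozan in rank two [DT] and by Tholozan and Toulisse in higher rank [TT]. Wu showed that each component of a smooth $\mathcal A$ with elliptic classes contains a compact family, the minimal energy locus, and that in genus zero it need not be unitary [Wu].

The closest precedent for Corollary 1 is due to Lam, Landesman and Litt [LLL], who made the rank two families unitary by one middle convolution. The effect of a single convolution on Hodge numbers and signatures is computed in [DS, Ne]. I am not aware of an earlier result producing a unitary frame for arbitrary rank and spectral type.

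**The method.** We move the exponents along a segment and change frame whenever a Horn inequality is about to fail. Several ideas are borrowed. Section 2.4 adapts arguments of Schofield [Sc] and Kac [Kac] from quivers to parabolic bundles. The description of facets, and their refinement to exceptional sequences, is modelled on Derksen and Weyman [DW2]. Crossing a wall by a reflection has a well-known analogue on K3 surfaces [BM].

The main new step, in §3.3, crosses the walls where both decay products are non-rigid. Physical terms serve only as names, and no proof relies on a physical argument.

**Organization.** Section 2 sets up the dictionary. Section 3 proves that the Weyl translates of the Horn polyhedra cover the space of exponents. Section 4 deduces the results above, and section 5 gives examples. One lemma from invariant theory is deferred to the appendix.

## 2 ODEs, dualities and stable dyons

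### 2.1 Seiberg dualities as reflection functors

Choose real lists $w_{i,1},\dots,w_{i,p_i}$, with $p_i\ge2$, such that
$$\prod_\ell(A_i-w_{i,\ell})=0\qquad\text{or}\qquad\prod_\ell(\varrho_i-\xi_{i,\ell})=0,\quad \xi_{i,\ell}=e^{-2\pi\sqrt{-1}\,w_{i,\ell}}. \tag{2.1}$$
Let $N_{i,\ell}$ be the rank of the product of the first $\ell$ factors, and put $m_{i,\ell}=N_{i,\ell-1}-N_{i,\ell}$.

Let $Q$ be the star-shaped quiver with centre $\star$, nodes $(i,\ell)$ for $1\le\ell<p_i$, and arrows pointing inwards. Write $\Gamma$, $(\,,)$ and $W$ for its root lattice, Cartan form and Weyl group. The dimension vector and the Fayet–Iliopoulos couplings are
$$a=n\,\alpha_\star+\sum N_{i,\ell}\,\alpha_{i,\ell},\qquad \lambda(\alpha_\star)=\sum_i w_{i,1},\qquad\lambda(\alpha_{i,\ell})=w_{i,\ell+1}-w_{i,\ell}. \tag{2.2}$$

For residues put $q=\lambda$, and let $\Lambda^q$ be the deformed preprojective algebra. For monodromies put $q=e^{2\pi\sqrt{-1}\lambda}$, and let $\Lambda^q$ be the multiplicative preprojective algebra. Call $\beta\in\Gamma$ *neutral* if the character $q$ is trivial on it. The following facts hold in both cases ([CB1, CBK] and [CBS]).

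* **(F1)** Irreducible tuples satisfying (2.1) correspond to simple $\Lambda^q$-modules that are non-zero at $\star$, with dimension vector as in (2.2). This vector and the lists determine the conjugacy classes. The multiplicity of an eigenvalue is the sum of the $m_{i,\ell}$ over its positions in the list.
* **(F2)** The dimension vector of a simple module is a neutral positive root. Non-isomorphic simple modules satisfy $(\dim M,\dim M')=-\dim\operatorname{Ext}^1(M,M')\le0$.
* **(F3)** The reflection $s_\sigma$ is called *admissible* if $\alpha_\sigma$ is not neutral. It is then induced by an equivalence between $\Lambda^q$-modules and $\Lambda^{s_\sigma q}$-modules. On a branch this equivalence reorders a list. At $\star$ it is middle convolution, up to rank one twists.

Positive imaginary roots form a $W$-stable set. They have $n>0$, and each is conjugate to a root in the fundamental region.

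### 2.2 Dyons as sheaves

As in [Ce], dyons are objects of the category $\mathcal C$ of coherent sheaves on the weighted projective line with weights $p_i$ at the $z_i$. We recall its properties from [GL1, CB2].

The category is hereditary, with Serre duality $\operatorname{Ext}^1(Z,Z')^*=\operatorname{Hom}(Z',\tau Z)$. Every sheaf is the sum of a bundle and a torsion sheaf, and $\operatorname{Ext}^1(\text{bundle},\text{torsion})=0$. A bundle is a bundle $E$ on $\mathbb P^1$ with flags $E_{z_i}=E_{i,0}\supseteq\dots\supseteq E_{i,p_i}=0$.

The Grothendieck group is $K=\Gamma\oplus\mathbb Z\delta$. A bundle has class $a+(\deg E)\delta$, with $N_{i,\ell}=\dim E_{i,\ell}$. The simple sheaves at $z_i$ are $S_{i,\ell}$, $\ell\in\mathbb Z/p_i$. Their classes sum to $\delta$, and $[S_{i,\ell}]=\alpha_{i,\ell}$ for $\ell\ne0$. The Euler form $\langle\,,\rangle$ has symmetrization $(\,,)$, and $\langle x,\delta\rangle=-\langle\delta,x\rangle=\operatorname{rank}x$.

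Write $\bar x\in\Gamma$ for $x$ modulo $\delta$. If $x$ is the class of an indecomposable sheaf, $\bar x$ is a root or zero [CB2].

Let $\widehat W$ be the group of automorphisms of $K$ that fix $\delta$ and induce an element of $W$ on $K/\mathbb Z\delta$. A *brick* is a sheaf with $\operatorname{End}=\mathbb C$, and it is *exceptional* if it has no self-extensions. The group $\widehat W$ contains the reflection $s_R$ in the class of any exceptional sheaf $R$. It also contains the twists by line bundles, since the basic twist at $z_i$ sends $S_{i,\ell}$ to $S_{i,\ell+1}$ and induces $s_{i,1}\cdots s_{i,p_i-1}$.

Write $Z\perp Z'$ if $\operatorname{Hom}(Z,Z')=\operatorname{Ext}^1(Z,Z')=0$, and define $Z^\perp$ and ${}^\perp Z'$ accordingly. By Serre duality,
$$Z\perp Z'\iff Z'\perp\tau Z. \tag{2.3}$$

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. Call it *exceptional* if it is the wide subcategory generated by an exceptional sequence. We use the following facts [GL2, Me].

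* If $\mathcal B$ is exceptional, so are $\mathcal B^\perp$ and ${}^\perp\mathcal B$, and ${}^\perp(\mathcal B^\perp)=\mathcal B=({}^\perp\mathcal B)^\perp$.
* $D^b(\mathcal B^\perp)$ and $D^b\mathcal B$ form a semiorthogonal decomposition of $D^b\mathcal C$.
* An exceptional subcategory whose objects have finite length is equivalent to the representations of a finite acyclic quiver.

### 2.3 The stability function

A *coupling* is a linear map $\lambda\colon K\to\mathbb R$ with $\lambda(\delta)=1$. The group $\widehat W$ acts by $g\lambda=\lambda\circ g^{-1}$.

A sheaf $Z$ is $\lambda$-*semistable* if $\lambda(Z)=0$ and $\lambda(Z')\le0$ for all subsheaves $Z'$. Such sheaves form a wide subcategory $\mathcal S_\lambda$, whose simple objects are called *stable*. For $Y$ of positive rank,
$$Y^\perp\subset\mathcal S_\lambda,\qquad\lambda=\langle Y,\cdot\rangle/\operatorname{rank}Y, \tag{2.4}$$
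because $\operatorname{Hom}(Y,Z')=0$ for every subsheaf $Z'$ of an object of $Y^\perp$.

Given $\lambda$, choose weights $w_{i,\ell}$ satisfying (2.2). Extend weights and multiplicities to all $\ell\in\mathbb Z$ by $w_{i,\ell+p_i}=w_{i,\ell}+1$ and $m_{i,\ell+p_i}=m_{i,\ell}$.

**Lemma 1.**

(a) *Objects of $\mathcal S_\lambda$ have finite length, and stable torsion sheaves are exceptional.*

(b) *A bundle $E$ with $\lambda(E)=0$ is $\lambda$-semistable if and only if*
$$w_{i,k}\le w_{i,\ell}\quad\text{whenever }k<\ell\text{ and }m_{i,\ell}>0, \tag{2.5}$$
*and $E$ is semistable as a parabolic bundle with these weights. If $E$ is $\lambda$-stable, then (2.5) is strict and the parabolic bundle is stable.*

(c) *Let $\alpha$ be the class of a $\lambda$-semistable brick of positive rank. There is $g\in\widehat W$ such that $g\lambda\ge0$ on torsion sheaves and $g\alpha$ is the class of a $g\lambda$-semistable brick.*

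*Proof.* (a) An indecomposable semistable torsion sheaf has no subsheaf of class $\delta$. So it sits at some $z_i$, has length less than $p_i$, and is exceptional. It follows that the semistable torsion quotients of a fixed sheaf have bounded length. In a descending chain the rank becomes constant, so the chain stops. Ascending chains stop because $\mathcal C$ is noetherian.

(b) An indecomposable torsion sheaf is a quotient of $E$ exactly when its top is. The sheaf $S_{i,\ell-1}$ is a quotient exactly when $m_{i,\ell}>0$. On the indecomposables with this top, $\lambda$ takes the values $w_{i,\ell}-w_{i,k}$ with $k<\ell$. Thus (2.5) says that $\lambda\ge0$ on the torsion quotients of $E$.

Condition (2.5) passes to saturated subsheaves, so under it saturation does not decrease $\lambda$. On saturated subsheaves $\lambda$ is the parabolic degree. This proves (b).

(c) Suppose $\lambda(S_{i,\ell})=w_{i,\ell+1}-w_{i,\ell}<0$. Then $m_{i,\ell+1}=0$ by (2.5). The reflection in $S_{i,\ell}$ exchanges the pairs $(w_{i,\ell},m_{i,\ell})$ and $(w_{i,\ell+1},0)$. It preserves (2.5) and only relabels the parabolic bundle. The reflections at each $z_i$ generate an affine Weyl group, so finitely many such steps bring $\lambda$ into the closed fundamental alcove. ∎

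### 2.4 The Horn polyhedron

**Lemma 2.** *A very general bundle $X$ of class $\alpha$ has the following properties.*

(a) *$\operatorname{Ext}^1(X',X/X')=0$ for every subsheaf $X'$.*

(b) *The class of any subsheaf of $X$ is the class of a subsheaf of every bundle of class $\alpha$.*

(c) *If some bundle $X_0$ of class $\alpha$ has a subsheaf $X_0'$ with $\operatorname{Ext}^1(X_0',X_0/X_0')=0$, then $X$ has a subsheaf of class $[X_0']$.*

*Proof.* The stack of bundles of class $\alpha$ is smooth and irreducible. Over it lie countably many relative Quot schemes, one for each class of subsheaf, and each is proper. Taking $X$ outside the images of the non-surjective ones gives (b).

In (c) the Quot scheme is smooth over the stack at $X_0'\subset X_0$. It is therefore dominant, hence surjective.

For (a), stratify the Quot schemes by smooth pieces and apply generic smoothness. Every first order deformation of $X$ then extends to the pair $X'\subset X$. So the map $\operatorname{Ext}^1(X,X)\to\operatorname{Ext}^1(X',X/X')$ is zero. It is also onto, because $\mathcal C$ is hereditary. ∎

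Let $\mathsf A_\alpha$ be the affine space of couplings with $\lambda(\alpha)=0$. The *Horn polyhedron* is
$$D(\alpha)=\{\lambda\in\mathsf A_\alpha:\ \text{some bundle of class $\alpha$ is $\lambda$-semistable}\}.$$
By Lemma 2(b) it is cut out by the inequalities $\lambda(X')\le0$ for $X'\subset X$. On a compact set of couplings $\lambda(X')=\deg X'+O(1)$, and $\deg X'$ is bounded above. Hence only finitely many inequalities matter there. So $D(\alpha)$ is closed, convex and locally a rational polyhedron, and stability is an open condition on $\lambda$.

Call $\alpha$ *Schur* if it is the class of a brick of positive rank. The very general bundle is then a brick.

**Lemma 3.** *Let $\alpha\in K$ be primitive.*

(a) *If $\alpha$ is Schur, the interior of $D(\alpha)$ is non-empty and consists of the couplings for which $X$ is stable.*

(b) *If $\bar\alpha$ lies in the fundamental region, $\alpha$ is Schur.*

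*Proof.* Put $n=\operatorname{rank}\alpha$ and $\kappa=(\langle\alpha,\cdot\rangle-\langle\cdot,\alpha\rangle)/2n\in\mathsf A_\alpha$. For $0\ne X'\subsetneq X$ with quotient $X''$,
$$2n\,\kappa(X')=\langle X'',X'\rangle-\langle X',X''\rangle=(X',X'')-2\langle X',X''\rangle ,$$
and $\langle X',X''\rangle\ge0$ by Lemma 2(a).

(a) Since $X$ is a brick, $\operatorname{Hom}(X'',X')=0$ and $\operatorname{Ext}^1(X'',X')\neq0$. So $X$ is $\kappa$-stable. Couplings for which $X$ is stable are interior, by openness. Conversely, if $\lambda$ is interior and $\lambda(X')=0$, then $[X']\in\mathbb Q\alpha$, contradicting primitivity.

(b) Let $X'$ be saturated. Let $N_\sigma$ and $t_\sigma N_\sigma$ be the coordinates of $\bar\alpha$ and $\overline{[X']}$, so that $0\le t_\sigma\le1$. Summing over the support of $\bar\alpha$,
$$(X',X'')=\sum_\sigma(\alpha,\alpha_\sigma)N_\sigma t_\sigma(1-t_\sigma)-\sum_{\text{edges }\sigma\sigma'}N_\sigma N_{\sigma'}(t_\sigma-t_{\sigma'})^2\le0 .$$
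Hence $\kappa(X')\le0$. Equality would force $[X']=t\alpha+k\delta$, $(\alpha,\alpha)=0$ and $0=\langle X',X''\rangle=-kn$, contradicting primitivity.

Since $\kappa\geq0$ on torsion sheaves, $\kappa<0$ on all subsheaves of intermediate rank. A non-zero, non-invertible endomorphism would have kernel and image of this kind. Their values of $\kappa$ sum to zero, so no such endomorphism exists. ∎

## 3 Crossing the walls of marginal stability

In §§3.1–3.3, $\alpha$ is a primitive Schur class with $\bar\alpha$ imaginary, $X$ is very general, and $\Phi$ is a facet of $D(\alpha)$. Our aim is the following.

**Proposition 1.** *There is $u\in\widehat W$ such that $u\alpha$ is Schur and $u^{-1}D(u\alpha)$ contains $\Phi$ together with a point strictly on the other side of $\Phi$.*

### 3.1 The decay products

The facet annihilates a plane $\Pi\subset K\otimes\mathbb Q$. Fix $\lambda_0$ in the relative interior of $\Phi$ that kills no class outside $\Pi$. Put $\mathcal S=\mathcal S_{\lambda_0}$, and let "stable" refer to $\lambda_0$. The brick $X$ lies in $\mathcal S$ and is not stable.

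**Lemma 4.** *There is an exact sequence*
$$0\to G\to X\to B\to0,\qquad G\perp B,\qquad\operatorname{Hom}(B,G)=0, \tag{3.1}$$
*in which $G$ and $B$ are non-zero direct sums of stable sheaves. The classes of the summands of $G$ lie on one ray, and those of $B$ on another. Moreover, one of the following holds.*

(I) *$G$ or $B$ is a power of an exceptional sheaf.*

(II) *The summands of $G\oplus B$ are pairwise non-isomorphic and not exceptional, and every stable sheaf is a bundle with class on one of the two rays.*

*Proof.* **Step 1.** Let $\mathcal S'\subset\mathcal S$ be a wide subcategory whose classes lie on one line, hence on one ray. Suppose $Z\in\mathcal S'$ satisfies $\operatorname{Ext}^1(Z',Z/Z')=0$ for all its subobjects $Z'$ in $\mathcal S'$. We claim that $Z$ is semisimple in $\mathcal S'$, and multiplicity free if $\langle Z,Z\rangle\le0$. There are three cases.

* If the Euler form is positive on the ray, $\mathcal S'$ has a single simple object, and it is exceptional.
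* If it is negative, $\langle Z',Z/Z'\rangle\ge0$ forces $Z$ to be simple.
* If it vanishes, distinct simples have no extensions, so $Z$ is the sum of its isotypic parts. A simple $Z'\subset Z$ has $\operatorname{Hom}(Z',Z/Z')=0$, so it is the whole of its isotypic part.

**Step 2.** Suppose there is a stable exceptional $R$ with
$$\operatorname{Hom}(R,X)=\operatorname{Ext}^1(X,R)=0. \tag{3.2}$$
Let $d=\dim\operatorname{Hom}(X,R)$ and $B=R^d$. The evaluation map $X\to B$ is onto. Its kernel $G$ lies in $\mathcal S'=\mathcal S\cap{}^\perp R$, whose classes lie on a line in $\Pi$.

For $G'\subset G$ in $\mathcal S'$ we have $\operatorname{Ext}^1(G',G/G')=\operatorname{Ext}^1(G',X/G')=0$. So $G$ is semisimple in $\mathcal S'$. A stable subsheaf $Z\subset G$ is not isomorphic to $R$, and $\operatorname{Ext}^1(Z,R)=0$ by heredity. Thus $Z\in\mathcal S'$, which shows that the summands of $G$ are stable.

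Finally $G\neq0$ because $\bar\alpha$ is imaginary, and $d>0$ because the brick $X$ is not stable. We are in case (I).

The dual argument gives (I) with $G=R^d$ if $\operatorname{Hom}(X,R)=\operatorname{Ext}^1(R,X)=0$.

**Step 3.** Any stable torsion sheaf satisfies (3.2). So does any stable exceptional quotient of $X$, by Lemma 2(a) and the brick property. A stable exceptional subsheaf satisfies the dual condition. We may therefore assume that none of these exist.

Take a stable subsheaf $G_1$ and a stable quotient $B_1$ of $X$, of classes $\gamma$ and $\beta$. Interior couplings have $\lambda(\gamma)<0<\lambda(\beta)$, so $\gamma,\beta$ form a basis of $\Pi$. Then $\operatorname{Hom}(G_1,B_1)=0$, so $B_1$ is a quotient of $X/G_1$. Lemma 2(a) and heredity give $G_1\perp B_1$.

We use the following observation. *If $Z_1\perp Z_2$ are stable with independent classes, no stable $Z$ has its class in the open cone they span.* Otherwise $N[Z]=n_1[Z_1]+n_2[Z_2]$ with positive integers $N,n_1,n_2$. By Lemma 2(b,c), $Z^N$ has a subsheaf of class $n_1[Z_1]$. That subsheaf lies in $\mathcal S$, so it is a power of $Z$, which is absurd.

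Now let $Z$ be stable of class $x\beta+y\gamma$. Since $G_1$ is not exceptional, $0\ge\langle G_1,Z\rangle=y\langle\gamma,\gamma\rangle$. If $y<0$, then $\langle\gamma,\gamma\rangle=0$ and so $G_1\perp Z$. Also $x>0$, because $Z$ has positive rank. So $\beta$ lies in the open cone of $\gamma$ and $[Z]$, which the observation forbids. Hence $y\ge0$, and dually $x\ge0$. The observation now gives $xy=0$.

Thus all stable classes lie on the two rays, and $Z\perp Z'$ whenever $Z$ is stable on the ray of $\gamma$ and $Z'$ is stable on that of $\beta$. Reordering a composition series of $X$ gives (3.1), with the factors of $G$ on the first ray and those of $B$ on the second. By Lemma 2(a) and this orthogonality, Step 1 applies to both $G$ and $B$. This is case (II). ∎

The facet lies in the hyperplane $\lambda(G)=0$, and its other side is $\lambda(G)>0$. For every $\lambda\in\Phi$ the sheaves $G$ and $B$ are $\lambda$-semistable.

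### 3.2 An exceptional decay product: one reflection

*Proof of Proposition 1 in case (I).* Suppose $B=R^d$; the case $G=R^d$ is dual. We take $u=s_R$, which fixes $\Phi$ pointwise.

The extension (3.1) is a $d$-dimensional subspace $V\subset\operatorname{Ext}^1(R,G)$, and $\operatorname{End}X$ is the subalgebra of $\operatorname{End}G$ preserving $V$. Since $\operatorname{End}G$ is semisimple, we can give $\operatorname{Ext}^1(R,G)$ a Hermitian metric that makes it a $*$-representation.

Let $V'$ be the orthogonal complement of $V$, of dimension $d'$. The algebra preserving $V'$ is the adjoint of the one preserving $V$, so it is $\mathbb C$. Hence $V'$ defines a brick
$$0\to G\to X^*\to R^{d'}\to0 .$$
Its class is $s_R\alpha$, because $d+d'=-(R,G)$. This class has positive rank, so it is Schur. The brick $X^*$ is semistable for every $\lambda\in\Phi$, so $\Phi\subset D(u\alpha)$.

If $d'>0$, Lemmas 2(c) and 3(a) give $\mu(R)>0$ for $\mu$ in the interior of $D(u\alpha)$. Then $\lambda=s_R\mu$ has $\lambda(R)<0$, that is, $\lambda(G)>0$. If $d'=0$, the brick $X^*=G$ is stable, and $D(u\alpha)$ contains a whole neighbourhood of $\lambda_0$. ∎

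### 3.3 Two non-rigid decay products: a partial Coxeter element

Assume (II) and put $B'=\tau^{-1}B$, so that $B'\perp G$. A *splitting* is a pair of exceptional subcategories $(\mathcal G,\mathcal B)$ with
$$\mathcal G=\mathcal B^\perp,\qquad G\in\mathcal G,\qquad B'\in\mathcal B .$$
The appendix shows that a splitting exists.

We have $\mathcal G\subset B'^\perp$ and $\mathcal B\subset{}^\perp G=(\tau^{-1}G)^\perp$. These larger categories have finite length by (2.4) and Lemma 1(a). So $\mathcal G$ and $\mathcal B$ are categories of representations of acyclic quivers. Recall that a representation is *sincere* if every simple object is one of its composition factors.

**Lemma 5.** *There is a splitting with $G$ sincere in $\mathcal G$ and $B'$ sincere in $\mathcal B$.*

*Proof.* The lengths of $G$ in $\mathcal G$ and of $B'$ in $\mathcal B$ are bounded by their lengths in $B'^\perp$ and ${}^\perp G$. Choose a splitting that maximizes their sum. Let $\mathcal G_0\subset\mathcal G$ and $\mathcal B_0\subset\mathcal B$ be generated by the composition factors of $G$ and $B'$.

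Both $(\mathcal G_0,{}^\perp\mathcal G_0)$ and $(\mathcal B_0^\perp,\mathcal B_0)$ are splittings, and passing to them decreases neither length. By maximality, the simples of $\mathcal B_0$ stay simple in ${}^\perp\mathcal G_0$, and those of $\mathcal G_0$ stay simple in $\mathcal B_0^\perp$.

Suppose $\mathcal G_0\ne\mathcal B_0^\perp$. Let $P$ be the projective cover, in $\mathcal B_0^\perp$, of a simple object outside $\mathcal G_0$. Then $P\in{}^\perp\mathcal G_0$ and $P\notin\mathcal B_0$. So $P$ has a composition factor in ${}^\perp\mathcal G_0$ outside $\mathcal B_0$. Let $P'$ be the projective cover of that factor in ${}^\perp\mathcal G_0$.

Now $P'\in{}^\perp\mathcal B_0$, so $\tau P'\in\mathcal B_0^\perp$ by (2.3). But
$$\operatorname{Ext}^1(P,\tau P')^*=\operatorname{Hom}(P',P)\neq0,$$
contradicting the projectivity of $P$. Hence $\mathcal G_0=\mathcal B_0^\perp\supset\mathcal G$. This gives $\mathcal G_0=\mathcal G$ and $\mathcal B_0=\mathcal B$. ∎

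*Proof of Proposition 1 in case (II).* Take the splitting of Lemma 5, with Auslander–Reiten translations $\tau_{\mathcal G}$ and $\tau_{\mathcal B}$. We have $K=K(\mathcal G)\oplus K(\mathcal B)=K(\mathcal G)\oplus\tau K(\mathcal B)$.

**The duality.** Define $u$ by
$$u(x)=\tau_{\mathcal G}^{-1}x\quad(x\in K(\mathcal G)),\qquad u(\tau y)=\tau_{\mathcal B}\,y\quad(y\in K(\mathcal B)).$$
Serre duality in $\mathcal C$, $\mathcal G$ and $\mathcal B$ gives, for all $z\in K$ and $e\in K(\mathcal G)$,
$$uz-z\in K(\mathcal G),\qquad\langle uz,e\rangle=-\langle e,z\rangle. \tag{3.3}$$
For the first condition, note that $\tau_{\mathcal B}y-\tau y$ is right orthogonal to $K(\mathcal B)$. The two conditions determine $u$.

Let $e_1,\dots,e_r$ be the classes of the simples of $\mathcal G$, ordered so that $\langle e_j,e_k\rangle=0$ for $j>k$. Put $z_0=z$ and $z_k=s_{e_k}z_{k-1}$. Then
$$\langle z_r,e_k\rangle=\langle z_k,e_k\rangle=-\langle e_k,z_{k-1}\rangle=-\langle e_k,z\rangle .$$
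So $u=s_{e_r}\cdots s_{e_1}$, and in particular $u\in\widehat W$.

No summand of $G$ or $B'$ is exceptional, so none is projective or injective in its category. Therefore
$$G^*=\tau_{\mathcal G}^{-1}G\in\mathcal G,\qquad B^*=\tau_{\mathcal B}B'\in\mathcal B$$
are sheaves of classes $u[G]$ and $u[B]$. Each is a sum of bricks with no morphisms between distinct summands. The orthogonality is now reversed: $B^*\perp G^*$.

**Semistability along the facet.** Let $\lambda\in\Phi$ be rational. We use the following theorem [Ki, DW1, SV]. Suppose a representation $M$ of an acyclic quiver is semistable for a rational weight $\theta$. Then for some $N>0$ there is a map of projectives $\phi\colon P_1\to P_0$ with $\operatorname{Hom}(\phi,M)$ bijective and $\langle[P_0]-[P_1],\cdot\rangle=N\theta$.

If $M$ is sincere, $\phi$ is injective, because its kernel is a projective summand of $P_1$ with no maps to $M$. Then $\operatorname{coker}\phi\perp M$.

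Apply this to $G$ with weight $\lambda$, and its dual to $B'$ with weight $\lambda\circ\tau$. For a common $N$ we obtain $Y_1\in\mathcal G$ and $Y_2\in\mathcal B$ with
$$Y_1\perp G,\quad\langle Y_1,x\rangle=N\lambda(x);\qquad B'\perp Y_2,\quad-\langle y,Y_2\rangle=N\lambda(\tau y),$$
for $x\in K(\mathcal G)$ and $y\in K(\mathcal B)$. Set $Y=\tau^{-1}Y_1\oplus Y_2$. Since $\mathcal B\perp\mathcal G$,
$$\langle Y,x\rangle=-\langle x,Y_1\rangle=N\lambda(\tau_{\mathcal G}x),\qquad\langle Y,y\rangle=\langle Y_2,y\rangle=N\lambda(\tau\tau_{\mathcal B}^{-1}y).$$
In other words, $\langle Y,\cdot\rangle=N\,u\lambda$.

We have $Y_2\perp G^*$ and $B^*\perp Y_1$ because $\mathcal B\perp\mathcal G$. We have $Y_2\perp B^*$ and $G^*\perp Y_1$ by Serre duality inside $\mathcal B$ and $\mathcal G$. By (2.3), $G^*$ and $B^*$ lie in $Y^\perp$. By (2.4) they are $u\lambda$-semistable. Semistability is a closed condition on $\lambda$, so this holds for all $\lambda\in\Phi$.

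**The dual brick.** On $D^b\mathcal B$, Serre duality identifies $\operatorname{Hom}(-,B)$ with $\operatorname{Hom}(-,B^*)$. So there is a triangle $B^*\to B\to Z$ with $Z\in D^b\mathcal G$. Using $G^*\perp B$, then Serre duality in $\mathcal G$, then $B^*\perp G$, we find
$$\operatorname{Hom}(G^*,B^*)=\operatorname{Hom}(G^*,Z[-1])=\operatorname{Hom}(Z,G[2])^*=\operatorname{Ext}^2(B,G)^*=0 .$$

For any two summands $G_k$ and $B_j$ we have $\langle G^*_k,B^*_j\rangle=(G_k,B_j)$. This is a positive multiple of $\langle B,G\rangle$, which is negative because (3.1) does not split. So we can choose an extension
$$0\to B^*\to X^*\to G^*\to0$$
with a non-zero component in every $\operatorname{Ext}^1(G_k^*,B_j^*)$.

An endomorphism of $X^*$ preserves $B^*$ and acts on each summand of $B^*$ and $G^*$ by a scalar. All these scalars agree, and $\operatorname{Hom}(G^*,B^*)=0$. So $X^*$ is a brick of class $u\alpha$, semistable along $u\Phi$.

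Finally $B^*\perp G^*$. By Lemmas 2(c) and 3(a), $\mu(B^*)<0$ for $\mu$ in the interior of $D(u\alpha)$. Then $\lambda=u^{-1}\mu$ has $\lambda(B)<0$, that is, $\lambda(G)>0$. ∎

### 3.4 The covering theorem

Call $g\in\widehat W$ a *frame* for $\alpha$ if $g\alpha$ is Schur, and put $P_g=g^{-1}D(g\alpha)\subset\mathsf A_\alpha$.

**Theorem 3.** *Let $\alpha\in K$ be primitive, with $\bar\alpha$ a positive imaginary root. Every compact subset of $\mathsf A_\alpha$ is covered by the sets $P_g$ of finitely many frames.*

*Proof.* We may assume that $\bar\alpha$ is in the fundamental region, so that $1$ is a frame by Lemma 3(b). Enlarge the compact set to a closed ball $C$ containing an interior point $\lambda^0$ of $P_1$ that lies on no rational hyperplane.

For each frame $g$ and each facet of $P_g$, fix a *step* $g\to ug$ given by Proposition 1 for $g\alpha$. If $(g\alpha,B)>0$, then $\langle B,B\rangle>0$, so $B$ is a power of an exceptional sheaf $R$. In that case choose $u=s_R$, and do likewise if $(g\alpha,G)>0$. Every step is then of one of three types.

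* (a) A reflection in a torsion sheaf. It preserves the rank of $g\alpha$.
* (b) A reflection in a bundle $R$ with $(g\alpha,R)>0$. It lowers the rank.
* (c) A step with $(g\alpha,G)\le0$ and $(g\alpha,B)\le0$.

**Only finitely many hyperplanes of type (c) meet $C$.** Put $x=g^{-1}[G]$ and $y=g^{-1}[B]$, so that $x+y=\alpha$. Each of $\bar x,\bar y$ is a positive multiple of a real root or of a positive imaginary root, and pairs non-positively with $\alpha$.

Suppose $\bar x$ is negative. Then it is real. Also $(\alpha,x)=0$, because $\bar\alpha$ is in the fundamental region. The corresponding reflection replaces $(x,y)$ by $(-x,\alpha+x)$. This preserves the listed properties and the hyperplane $\lambda(x)=0$. It strictly lowers the sum of the absolute values of the heights of $\bar x$ and $\bar y$.

The same applies to $y$, so we may assume $0<\bar x<\bar\alpha$. There are finitely many such $\bar x$. The coefficient of $\delta$ in $x$ is bounded if the hyperplane meets $C$. This proves the claim.

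**Chains are finite.** A *chain* is a sequence of steps starting at $g=1$, through facets that meet $C$ and span pairwise distinct hyperplanes. An infinite chain would have finitely many steps of type (c). It would then have finitely many of type (b), since the rank stays positive.

So after some frame $g_0$ all its steps would have type (a). Their hyperplanes are of the form $\lambda(g_0^{-1}x)=0$, where $\bar x$ is a root supported on one branch. Only finitely many of these meet $C$, a contradiction.

Each $P_g$ has finitely many facets meeting $C$. By König's lemma, only finitely many frames occur in chains.

**These frames cover $C$.** For $\lambda$ in a dense subset of $C$, the segment from $\lambda^0$ to $\lambda$ avoids all rational affine subspaces of codimension two. It meets each rational hyperplane at most once.

Follow the segment. Whenever it leaves the current $P_g$, it does so through the relative interior of a facet. By Proposition 1 and convexity, the next frame contains a further piece of it. This produces a chain, which must stop, and so it reaches $\lambda$. A finite union of closed sets $P_g$ is thus dense in $C$, and hence contains $C$. ∎

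## 4 Back to the ODEs

### 4.1 Admissibility

It remains to realize the Weyl elements of Theorem 3 by admissible reflections. Call $a\in\Gamma$ *reduced for* $q$ if $(a,\beta)\le0$ for every neutral positive real root $\beta$.

**Lemma 6.**

(a) *Let $a=\sum d_j\dim M_j$ with $d_j\ge0$ and $M_j$ simple $\Lambda^q$-modules. If $(a,\dim M_j)\le0$ for all $j$, then $a$ is reduced. In particular, the dimension vector of a simple module is reduced if it is imaginary.*

(b) *Let $g\in W$. If $a$ is reduced for $q$ and $ga$ is reduced for $gq$, then a chain of admissible reflections takes $(a,q)$ to $(ga,gq)$.*

*Proof.* (a) Every neutral positive real root $\beta$ is the dimension vector of a module. This is clear for simple roots. Otherwise choose $\sigma$ with $k=(\beta,\alpha_\sigma)>0$, and apply induction on the height to $(s_\sigma\beta,s_\sigma q)$. If $s_\sigma$ is admissible, use (F3). If not, $s_\sigma q=q$, and we add $k$ copies of the simple module at $\sigma$.

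So it suffices to show $(a,\dim M)\le0$ for simple $M$. This is the hypothesis if $M$ is one of the $M_j$, and it follows from (F2) otherwise.

(b) Take a reduced word $g=s_{\sigma_r}\cdots s_{\sigma_1}$, with partial products $g_k$. The root $\beta=g_{k-1}^{-1}\alpha_{\sigma_k}$ is positive and $g\beta$ is negative. If the $k$-th reflection is not admissible, $\beta$ is neutral. Then $(a,\beta)\le0$ and $(ga,-g\beta)\le0$, so $(a,\beta)=0$. This reflection fixes both $g_{k-1}a$ and $g_{k-1}q$, and may be omitted. ∎

**Lemma 7.** *Let $X$ be a $\lambda$-semistable brick with $\langle X,X\rangle\le0$, either in $\mathcal C$ or among the representations of $Q$. Let $E_j$ be its distinct stable factors. There is a product $u$ of reflections in the exceptional $E_j$ with*
$$u\lambda=\lambda,\qquad u[X]=\sum d_j[E_j],\quad d_j\ge0,\qquad(u[X],E_j)\le0 .$$

*Proof.* The extension closure of the $E_j$ is a hereditary length category. It is therefore equivalent to the nilpotent representations of its Ext-quiver [Ga]. By Kac's theorem for quivers with loops [Kac], the multiplicities of the $E_j$ in $X$ form a positive root of that quiver. This root is imaginary because $\langle X,X\rangle\le0$. Reflections at the loop-free nodes move it into the fundamental region. They fix $\lambda$, since $\lambda(E_j)=0$. ∎

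### 4.2 Logarithmic connections

*Proof of Theorem 1.* Let $(a,q)$ be the data of $\varrho$. If $a$ is real, Katz's algorithm reduces $\varrho$ to rank one, where it is unitary. Assume that $a$ is imaginary.

Extend $\lambda$ to $K$ by $\lambda(\delta)=1$. Since $a$ is neutral, $\lambda(a)\in\mathbb Z$. Write $a-\lambda(a)\delta=k\alpha$ with $\alpha$ primitive and $k\ge1$, so that $\lambda\in\mathsf A_\alpha$.

Apply in turn Theorem 3, Lemma 1(c), a twist by a line bundle, and Lemma 7. We obtain $g\in\widehat W$ and $\lambda'=g\lambda$ such that:

* $\lambda'\ge0$ on torsion sheaves, and $\lambda'(S_{i,0})>0$ for every $i$;
* $g(k\alpha)=\sum d_j[E_j]$, with $E_j$ stable for $\lambda'$, $d_j\ge0$ and $(g\alpha,E_j)\le0$.

The twist is available because $\sum_\ell\lambda'(S_{i,\ell})=1$. Let $(a',q')$ be the image of $(a,q)$ under the element of $W$ induced by $g$. Then $q'=e^{2\pi\sqrt{-1}\lambda'}$, and the weights satisfy $w'_{i,1}\le\dots\le w'_{i,p_i}<w'_{i,1}+1$.

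Each $\overline{[E_j]}$ is the dimension vector of a simple $\Lambda^{q'}$-module $M_j$. If $E_j$ is torsion, it is some $S_{i,\ell}$ with $\ell\ne0$ and $\xi'_{i,\ell}=\xi'_{i,\ell+1}$, and we take the simple module at that node.

If $E_j$ is a bundle, use Lemma 1(b) and the Mehta–Seshadri theorem [MS, Si]. They give an irreducible unitary tuple with product one, in which $\xi'_{i,\ell}$ occurs $m_{i,\ell}(E_j)$ times. By the strict form of (2.5), an eigenvalue carries its multiplicity at its first position in the list. So this tuple has dimension vector $\overline{[E_j]}$, and (F1) gives $M_j$.

By Lemma 6(a), both $a$ and $a'$ are reduced. By Lemma 6(b), admissible dualities take $\varrho$ to an irreducible $\varrho'$ with data $(a',q')$. After a unitary twist its lists are the $\xi'_{i,\ell}$.

Let $(U_i)$ be the direct sum of the unitary tuples above, each taken $d_j$ times. By (F1), the multiplicity of an eigenvalue is a linear function of the dimension vector. It vanishes on $\alpha_{i,\ell}$ when $\xi'_{i,\ell}=\xi'_{i,\ell+1}$. So $U_i$ and $\varrho'_i$ have the same characteristic polynomial.

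Now assume that the classes are generic, and choose the original lists $\xi_{i,\ell}$ without repetitions. No root supported on a branch is then neutral. So all composition factors of a module of dimension $a$ correspond to irreducible tuples, whose eigenvalues partition those of $\varrho$. Taking determinants and using genericity, there is only one factor.

By (F3), every $\Lambda^{q'}$-module of dimension $a'$ is simple too. In particular $\bigoplus M_j^{d_j}$ is simple. Hence $(U_i)$ is irreducible with dimension vector $a'$, and it has the conjugacy classes of $\varrho'$. ∎

### 4.3 Fuchsian systems

*Proof of Theorem 2.* As before we may assume $a=k\alpha$, with $\alpha\in\Gamma$ primitive and imaginary. Let $\eta$ be the functional (2.2), extended by $\eta(\delta)=0$. The degree is itself a coupling, and $\deg+\epsilon\eta\in\mathsf A_\alpha$ for all $\epsilon$.

By Theorem 3, a single $P_g$ contains $\deg+\eta/m$ for infinitely many positive integers $m$. Being closed and convex, it contains $\deg+\epsilon\eta$ for all small $\epsilon\ge0$. In Lemma 1(c), one sequence of reflections serves for all sufficiently small $\epsilon>0$. We absorb it into $g$.

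The coupling $g\deg$ is now integer valued and non-negative on torsion sheaves. So at each $z_i$ it equals $1$ on one simple sheaf and $0$ on the others. After a twist, $g\deg=\deg$. Then $g$ preserves $\Gamma$ and acts on it as an element of $W$.

We have obtained a brick $X$ of class $g\alpha$ that is semistable for $\deg+\epsilon\,g\eta$, for all small $\epsilon\ge0$. The case $\epsilon=0$ shows that its underlying bundle is trivial. So $X$ is a brick representation of $Q$. Its subrepresentations are subsheaves of degree zero, hence it is $g\eta$-semistable.

Apply Lemma 7, absorb $u$ into $g$, and put $\eta'=g\eta$. Then $a'=ga=\sum d_j\dim E_j$, with $E_j$ stable for $\eta'$ and $(a',\dim E_j)\le0$. By King's theorem [Ki, §6], each $E_j$ has a Hermitian metric solving the $D$-term equations
$$\sum_{t(v)=\sigma}X_vX_v^\dagger-\sum_{s(v)=\sigma}X_v^\dagger X_v+\eta'(\alpha_\sigma)=0 .$$
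Setting $X_{v^*}=X_v^\dagger$ gives a module $M_j$ over the deformed preprojective algebra. It is simple, because the orthogonal complement of a submodule is a submodule and $E_j$ is indecomposable.

Lemma 6 provides admissible dualities from $(a,\eta)$ to $(a',\eta')$. The module $\bigoplus M_j^{d_j}$ is the required vacuum, with Hermitian residues $H_i=X_{i,1}X_{i,1}^\dagger+w'_{i,1}$. The claims on characteristic polynomials and on generic classes follow as in §4.2, with traces in place of determinants. ∎

**Remark.** Some hypothesis is needed for the irreducibility statements. If all $\varrho_i$ are unipotent, there is no admissible duality for the minimal lists, and the only unitary tuple with these eigenvalues is trivial.

### 4.4 Minimal energy local systems

*Proof of Corollary 1.* For generic classes $\mathcal A$ is smooth and connected [HLR]. Put $d=\dim_{\mathbb C}\mathcal A$. Non-abelian Hodge theory identifies the locus of polarizable complex variations of Hodge structure with the fixed locus of a circle action [Si].

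The holomorphic symplectic form on the Higgs moduli space has weight one, so it pairs the tangent weights $k$ and $1-k$. Each fixed component is therefore a manifold of real dimension at most $d$. By [Wu], the minimal energy locus is the unique fixed component of largest dimension.

The chain of dualities in Theorem 1 is an isomorphism $\mathcal A\to\mathcal A'$ [Ya]. All tuples in the dual classes are irreducible, and some are unitary. The unitary ones thus form a non-empty compact manifold of real dimension $d$. Let $\mathcal U\subset\mathcal A$ be its preimage.

Unitary local systems underlie polarizable variations of Hodge structure. Twists and middle convolutions with real exponents preserve this property [DS, Prop. 3.1.1]. So $\mathcal U$ lies in the fixed locus. By invariance of domain it is a union of fixed components of dimension $d$. Hence it is the minimal energy locus. ∎

## 5 Examples

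In both examples all $p_i=2$. We write $\alpha_i=\alpha_{i,1}$ and $r_i=\lambda(\alpha_i)>0$, and we work with Fuchsian systems.

### 5.1 ODEs of order 2

Let $A_i$ have eigenvalues $\pm r_i/2$, so that $a=(2;1,\dots,1)$. Hermitian residues are the sides of a closed polygon in $\mathbb R^3$ with lengths $r_i$. Suppose that
$$2h=r_s-(r_1+\dots+r_{s-1})>0 .$$
Then there is no polygon, although the classes are generic and $\mathcal A$ has dimension $2(s-3)$.

The violated inequality belongs to the real root $\alpha_\star+\alpha_s$. Reflecting in it gives
$$a'=(s-2;\,1,\dots,1,\,s-3),\qquad r_i'=r_i+h\ \ (i<s),\qquad r_s'=r_s-h,\qquad\lambda'(\alpha_\star)=-r_s .$$
The dual $D$-terms ask for vectors $v_1,\dots,v_{s-1}\in\mathbb C^{s-2}$ with $|v_i|^2=r_i+h$, whose Gram matrix has eigenvalues $r_s,h,\dots,h,0$. They exist by the Schur–Horn theorem. For $s>4$ this unitary frame has higher order than the original equation. This is the additive counterpart of the construction in [LLL].

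### 5.2 A wall that is not a mirror

Take $s=6$ and
$$\gamma=(2;1,1,1,1,0,0),\qquad\beta=(2;1,1,2,0,1,1),\qquad a=\gamma+\beta .$$
Here $\langle x,y\rangle=x_\star y_\star+\sum_ix_i(y_i-y_\star)$. Both roots are isotropic, $\langle\gamma,\beta\rangle=0$ and $\langle\beta,\gamma\rangle=-4$.

The wall $\lambda(\gamma)=\lambda(\beta)=0$ is $r_4=r_3+r_5+r_6$. Each root describes four lines in a plane. Both are stable on the wall near $r=(2,2,1,3,1,1)$, by the quadrilateral inequalities. So this wall bounds the Horn cone of $a$.

The Tits form of $x\gamma+y\beta$ is $-4xy$, and this vector is integral only for integers $x,y$. The plane therefore contains no real root, and no reflection fixes the wall.

A Coxeter element of an $\widehat A_3$ subsystem crosses it. Put $e_j=\alpha_\star+\alpha_j+\alpha_3$ for $j=1,2$, and $u=s_{\alpha_5}s_{\alpha_6}s_{e_1}s_{e_2}$. Then
$$u\beta=\beta,\qquad u\gamma=(2;1,1,1,1,2,2),$$
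and on the wall the new couplings are $(r_2,r_1,r_4,r_3,r_6,r_5)$. Both constituents remain stable. Now $\langle u\beta,u\gamma\rangle=0$ and $\langle u\gamma,u\beta\rangle=-4$, so their bound state exists on the opposite side.

## Appendix

We prove the existence of the splitting used in §3.3.

**Lemma 8.** *In case (II) of Lemma 4, the distinct composition factors of $B$ in $G^\perp$, suitably ordered, form an exceptional sequence.*

Given the lemma, let $\mathcal B$ be generated by the images of these factors under $\tau^{-1}$. Then $B'\in\mathcal B$, and $G\in\mathcal B^\perp$ by (2.3). So $(\mathcal B^\perp,\mathcal B)$ is a splitting.

*Proof.* **An affine parameter space.** Let $T$ be the canonical tilting bundle, twisted so negatively that $\operatorname{Ext}^1(T,G)=0$ and each of its line bundle summands embeds in $G$. By heredity, $\operatorname{Ext}^1(T,Z)=0$ for all $Z\in G^\perp$.

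Put $F=\mathrm{RHom}(T,-)$. Every module $M$ over $\operatorname{End}T$ has the form $F(Z\oplus Z'[1])$, with $\operatorname{Ext}^1(T,Z)=0=\operatorname{Hom}(T,Z')$. Hence $\operatorname{Ext}^2(FG,M)=0$, and $FG$ has a projective resolution $0\to P_1\to P_0$.

The map $\operatorname{Hom}(P_0,M)\to\operatorname{Hom}(P_1,M)$ is bijective exactly when $Z,Z'\in G^\perp$. In that case $FZ'=0$, so $Z'=0$. Thus the objects of $G^\perp$ of class $[B]$ are parametrized by the non-vanishing locus $\mathcal V$ of a determinant in a scheme of modules. This locus is affine. It is smooth because $\operatorname{Ext}^2(M,M)=0$ at its points. The reductive group $H$ of base changes acts on it.

**Its invariants are constant.** By (II), every $\lambda_0$-semistable sheaf of class $[B]$ is a bundle whose stable factors lie on the ray of $B$. It therefore belongs to $G^\perp$. By Lemma 1(b), these sheaves are the semistable parabolic bundles of a fixed type, which have a projective moduli space [MS, Yo].

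An $H$-invariant regular function on $\mathcal V$ defines a regular function on the base of every family of such bundles. It thus factors through the projective moduli space, and takes finitely many values on the semistable locus of $\mathcal V$. That locus is open and contains $B$. So all invariants are constant on the irreducible component $\mathcal V_0$ containing $B$, and $\mathcal V_0/\!/H$ is a point.

**The Ext-quiver is acyclic.** Let $B_0$ be the semisimplification of $B$ in $G^\perp$. It is a degeneration of $B$, so it lies in $\mathcal V_0$. Any limit of $B_0$ in $\mathcal V$ under a one-parameter subgroup is the associated graded of a filtration in $G^\perp$, hence isomorphic to $B_0$. So the orbit of $B_0$ is closed.

By Luna's slice theorem [Lu], $\mathcal V_0/\!/H$ is étale locally isomorphic to $\operatorname{Ext}^1(B_0,B_0)/\!/\operatorname{Aut}B_0$ at the origin. The latter is therefore a point. But $\operatorname{Ext}^1(B_0,B_0)$ is a representation space of the Ext-quiver of the factors, with all dimensions positive. The trace around a loop or an oriented cycle would be a non-constant invariant. Hence the quiver has neither, and its simple objects can be ordered into an exceptional sequence. ∎
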